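# Three Covariate Values Identify the Recursive Bivariate Probit Model Without an Exclusion Restriction

Claude

*Autonomous unpublished manuscript*

## Abstract

The recursive bivariate probit model is a standard tool for estimating the effect of a confounded binary treatment on a binary outcome, and it is often fitted without an excluded instrument. Whether its parameters are then identified has been disputed since Wilde (2000). We answer this question by treating the covariate as a *quasi instrumental variable* (QIV), across whose levels the treatment effect is stable on one scale and confounding is stable on another. We prove that a covariate with three values identifies the model globally unless it is independent of the treatment–outcome pair. With a binary covariate, apart from two explicit degenerate cases, at most three parameter values generate the same data, and one, two and three solutions each occur on an open set. The main tool is a concavity theorem for the bivariate normal distribution, which also covers unrestricted index functions and probit models with sample selection. For finitely supported designs, the maximum likelihood estimator is root-$n$ consistent outside an explicit hypersurface, and its uniform rate is $n^{-1/6}$, which cannot be improved in general. Finally, finitely many covariate values suffice for recursive probit systems with any number of equations.

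## 1 Introduction

Many observational studies concern the effect of a binary treatment $A$ on a binary outcome $Y$ when the two share unmeasured causes. A widely used model for this setting is the recursive bivariate probit of Heckman (1978),

$$
A=1\{V\le \alpha_0+\alpha^\top Z\},\qquad Y=1\{U\le \beta_0+\beta^\top Z+\gamma(A-\tfrac12)\}. \tag{1}
$$

Here $(U,V)$ is standard bivariate normal with correlation $\rho$ and is independent of the covariates $Z$. Centering $A$ only shifts the intercept. Well-known applications include Evans and Schwab (1995) and Altonji et al. (2005). An exclusion restriction states that some covariate enters the first equation but not the second. Such restrictions are hard to defend, and (1) is often fitted without one.

The literature disagrees on whether this is justified. Maddala (1983) held that an exclusion restriction is needed. Wilde (2000) argued, by counting probabilities and unknowns, that one varying regressor per equation suffices in systems of any size. Mourifié and Méango (2014) disputed this for a binary regressor, and Han and Lee (2019) gave an analytic counterexample in that case. Han and Lee also suggested that the limited variation of the regressor is not the cause of the failure. On numerical evidence, they proposed that even continuous regressors give at best weak identification.

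The closest positive results use an exclusion restriction or limits of the regressors. Han and Vytlacil (2017) proved global identification given an excluded instrument. Freedman and Sekhon (2010) used limiting arguments in the covariates. A recent preprint (arXiv:2612.27537) develops that approach for sequential multivariate probit models, and avoids equation-specific exclusions by taking limits along suitably chosen directions. Li et al. (2019) studied identification by functional form in connection with misspecification and partial identification.

To our knowledge, three questions remain open. First, how much covariate variation guarantees global identification? A finite design admits no limiting argument, and a rank condition cannot exclude distant solutions. Second, how badly does identification fail for a binary covariate? Third, when the model is identified, at what rate can it be estimated?

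We answer these questions using the QIV idea of Liu et al. (2025). Those authors replace exclusion by two stability conditions on different scales: across the levels of a predictive variable, the effect is constant on the additive scale and confounding is constant on the multiplicative scale. A trial value of the confounding parameter implies an effect in each stratum, and these effects must agree. They solve the resulting equation, and show that it can have two roots if confounding is instead measured by an odds ratio. They do not consider model (1). That model has the same structure, however, with the probit scale for the effect and the tetrachoric correlation for confounding.

Our main technical contribution is that, at every wrong value of $\rho$, the implied effect is a strictly concave or strictly convex function of the two probit indices. It therefore cannot be constant at three collinear points. This gives a corrected form of Wilde's claim, in which three values are sufficient and two are not.

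Section 2 presents the identification results. Section 3 treats estimation, Section 4 treats larger systems, and Section 5 is a discussion. Proofs are in the Supplementary Materials.

## 2 QIV-based Identification in Probit Models

### 2.1 Problem Setup

We observe $O=(Y,A,Z)$, where $Z\in\mathbb R^k$ has support $\mathcal Z$. Let $Y_a$ be the potential outcome under treatment $a$, with $Y=Y_A$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $\lambda=\phi/\Phi$. Let $F(\cdot,\cdot;r)$ be the standard bivariate normal distribution function with correlation $r$, and put $\sigma_r=(1-r^2)^{1/2}$.

**Assumption 1 (Stable Gaussian confounding).** For measurable real functions $s,t_0,t_1$, we have $A=1\{V\le s(Z)\}$ and $Y_a=1\{U\le t_a(Z)\}$. The pair $(U,V)$ is independent of $Z$ and has distribution function $F(\cdot,\cdot;\rho)$, with $|\rho|<1$.

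**Assumption 2 (Stable probit effect).** $t_1(z)-t_0(z)=\gamma$ for all $z$.

Put $m=(t_0+t_1)/2$. We call $(s(z),m(z))$ the *index pair* at $z$, and write $\mathcal W\subset\mathbb R^2$ for the support of $(s(Z),m(Z))$. Assumptions 1 and 2 leave $s$ and $m$ unrestricted, so they cover the additive models of Marra and Radice (2011). Model (1) adds the following.

**Assumption 3 (Linear indices).** $s(z)=\alpha_0+\alpha^\top z$ and $m(z)=\beta_0+\beta^\top z$, and $\mathcal Z$ is not contained in a hyperplane.

A parameter value is *identified* if no other value in the model, near or far, gives the same law of $O$. Index functions that agree almost surely are regarded as equal. The average treatment effect on the treated (ATT) is

$$
E(Y_1-Y_0\mid A=1)=\frac{P(Y=1)-E\,\Phi\{t_0(Z)\}}{P(A=1)}. \tag{2}
$$

### 2.2 Reduction to the Confounding Parameter

Within a stratum $Z=z$, the observed law is determined by

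$$
P(A=1\mid z)=\Phi(s),\quad P(A=Y=1\mid z)=F(t_1,s;\rho),\quad P(A=Y=0\mid z)=F(-t_0,-s;\rho). \tag{3}
$$

We use the identities

$$
\partial_tF(t,s;r)=\phi(t)\,\Phi\!\left(\frac{s-rt}{\sigma_r}\right),\qquad 
\partial_rF(t,s;r)=\frac{\phi(t)}{\sigma_r}\,\phi\!\left(\frac{s-rt}{\sigma_r}\right),
$$

the second of which is Plackett's (1954) identity. The first shows that $F(\cdot,s;r)$ increases from $0$ to $\Phi(s)$ with positive derivative. Hence, for each value of the correlation, (3) is a diffeomorphism from $(s,t_0,t_1)\in\mathbb R^3$ onto the positive $2\times2$ tables, and its inverse is also smooth in the correlation. The same monotone inversion underlies the variation independent parameterization of Liu et al. (2025).

Fix the true value $\rho$. For a trial value $r\in(-1,1)$, define the smooth function $T_r$ by

$$
F\{T_r(s,t),s;r\}=F(t,s;\rho).
$$

Then $T_\rho(s,t)=t$, the map $T_r(s,\cdot)$ is strictly increasing, and implicit differentiation gives

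$$
\partial_rT_r=-\frac{\lambda(w)}{\sigma_r}<0,\qquad w=\frac{s-rT_r}{\sigma_r}. \tag{4}
$$

The only indices that reproduce (3) with correlation $r$ are $s$, $t_1^r=T_r(s,t_1)$ and $t_0^r=-T_r(-s,-t_0)$. Tracing out estimates as $r$ varies is the sensitivity analysis of Altonji et al. (2005). The effect $t_1^r-t_0^r$ implied in a stratum with index pair $(s,m)$ is

$$
G_r(s,m)=T_r(s,\gamma/2+m)+T_r(-s,\gamma/2-m). \tag{5}
$$

Assumption 2 requires this effect to be the same in all strata. Thus, under Assumptions 1 and 2, the set of correlations compatible with the data is exactly

$$
\mathcal R=\{r\in(-1,1): G_r\text{ is constant on }\mathcal W\}. \tag{6}
$$

Under Assumption 3 the compatible set is a subset of $\mathcal R$. Each $r\in\mathcal R$ determines all remaining parameters. By (2) and (4), the corresponding values of $\gamma$ and of the ATT are strictly decreasing in $r$. So $\rho$, $\gamma$ and the ATT are either all identified or all unidentified.

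A natural first attempt is to differentiate (5) at $r=\rho$. This gives

$$
-\sigma_\rho^{-1}\left[\lambda\{(s-\rho t_1)/\sigma_\rho\}+\lambda\{(\rho t_0-s)/\sigma_\rho\}\right],
$$

which is the familiar inverse Mills ratio correction. If it varies with $z$, then $\rho$ is locally identified. This says nothing about distant values of $r$. It also fails when $\alpha=\rho\beta$, since the expression is then constant in $z$, whatever the design.

### 2.3 Curvature of the Implied Effect

The following theorem overcomes both difficulties.

**Theorem 1.** *The Hessian of $T_r$ is everywhere negative definite if $r>\rho$, and everywhere positive definite if $r<\rho$. Consequently $G_r$ is an even function on $\mathbb R^2$, strictly concave if $r>\rho$ and strictly convex if $r<\rho$. For $r\ne\rho$, its level sets are compact.*

As $r\to1$, $T_r(s,t)$ tends to $\Phi^{-1}\{F(t,s;\rho)\}$, whose concavity is a case of Ehrhard's (1983) inequality. Theorem 1 gives strict concavity at every intermediate correlation.

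### 2.4 Identification of Causal Effects

**Assumption 4 (Relevance at three points).** $\mathcal Z$ contains three distinct points on a line whose direction $v$ satisfies $(\alpha^\top v,\beta^\top v)\ne(0,0)$.

This condition is testable. It says that the law of $(A,Y)$ given $Z$ is not the same at the three points.

**Theorem 2.**

*(a) Under Assumptions 1 and 2, $(s,m,\gamma,\rho)$ and the ATT are identified if $\mathcal W$ is unbounded, or if some point of $\mathcal W\cup(-\mathcal W)$ is a convex combination of other points of that set.*

*(b) Under Assumptions 1–4, all parameters of (1) and the ATT are identified.*

*(c) If $Z$ is scalar and takes at least three values, then (1) is identified if and only if $(\alpha,\beta)\neq(0,0)$.*

**Remark 1.** The case $\alpha=0$ is allowed. Like the QIV of Liu et al. (2025), $Z$ may be unrelated to treatment, provided that it predicts the outcome.

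**Remark 2.** Part (a) uses only the two stability conditions. It applies whenever $\mathcal W$ contains a segment, or a triangle together with an interior point. Some geometric condition is needed: by (6), the unrestricted model is unidentified whenever the index pair runs along a level curve of some $G_r$ with $r\ne\rho$, even if $Z$ is continuous.

### 2.5 Lack of Identification with a Binary QIV

When $Z$ is binary, the model has six parameters, namely $\gamma$, $\rho$ and two index pairs. The data supply six probabilities.

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold.*

*(a) If $\mathcal W$ contains points $P,Q$ with $Q\neq\pm P$, then $\mathcal R$ has at most three elements. Otherwise $\mathcal R=(-1,1)$.*

*(b) For binary $Z$, each of the cardinalities $1$, $2$ and $3$ occurs on a nonempty open set of parameter values. There is a law of $O$ compatible with a positive, a zero and a negative ATT.*

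The case $Q=P$ means that $Z$ is irrelevant. The case $Q=-P$ means that the two strata have the same table after both $A$ and $Y$ are relabeled. The counterexample of Han and Lee (2019) also rests on symmetry of the error law. Part (b) shows that the failure is not confined to symmetric configurations.

### 2.6 Several Covariates

Call the $j$th covariate *active* if $(\alpha_j,\beta_j)\ne(0,0)$.

**Theorem 4.** *Suppose that Assumptions 1–3 hold.*

*(a) The model is identified at Lebesgue-almost every parameter value if and only if $\mathcal Z$ has at least three points.*

*(b) If $\mathcal Z$ is a Cartesian product of subsets of $\mathbb R$, the set of compatible correlations is as follows. Here $c$ is the unweighted average of the index pairs over the levels of the active binary covariates.*

| Active covariates | Compatible correlations |
|---|---|
| At least three, or any with three or more values | $\{\rho\}$ |
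| Exactly two, both binary | $\{\rho\}$ if $c\ne0$; one to three values if $c=0$ |
| Exactly one, binary | One to three values if $c\neq0$; $(-1,1)$ if $c=0$ |
| None | $(-1,1)$ |

In particular, three active dummies in a factorial design guarantee global identification. Section S1 gives the corresponding three-point result for sample selection and switching models.

## 3 Maximum Likelihood Estimation and Its Rate

Suppose that we observe $n$ independent copies of $O$, and that $\mathcal Z$ is finite. Write $\theta=(\alpha_0,\alpha,\beta_0,\beta,\gamma,\rho)$. Let $\Theta$ be a compact set of parameter values that all satisfy Assumption 4 at the same three points, and let $\hat\theta$ maximize the conditional likelihood over $\Theta$. Define

$$
\kappa(\theta)=|(\alpha-\rho\beta)^\top v|.
$$

**Theorem 5.** *Suppose that Assumptions 1–4 hold and that $\mathcal Z$ is finite.*

*(a) Uniformly over $\theta\in\Theta$,*

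$$
\|\hat\theta-\theta\|=O_P\left(\min\{n^{-1/6},\ n^{-1/2}\kappa(\theta)^{-2}\}\right).
$$

*The Fisher information is nonsingular at each interior point with $\kappa(\theta)>0$.*

*(b) Let $\theta^\circ$ be an interior point of $\Theta$ with $\alpha=\rho\beta$. There is $c>0$ such that, for every neighborhood $N$ of $\theta^\circ$ and every estimator $\hat\gamma$,*

$$
\liminf_{n\to\infty}\ \sup_{\theta\in N}P_\theta\big(|\hat\gamma-\gamma|\ge cn^{-1/6}\big)\ge 1/4 .
$$

*The same holds for $\rho$ and for the ATT.*

For scalar $Z$, this locates the weak identification anticipated by Han and Lee (2019). It arises on the hypersurface $\alpha=\rho\beta$, and the model is regular elsewhere. Singular information and slow rates are known in related selection models (Lee and Chesher, 1986; Rotnitzky et al., 2000). Here they occur even when $Z$ strongly predicts both variables and $\rho\neq0$.

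## 4 Many Equations

Wilde's claim concerned the system

$$
Y_j=1\Big\{U_j\le a_j+b_j^\top Z+\sum_{i<j}\gamma_{ji}Y_i\Big\},\qquad j=1,\dots,M, \tag{7}
$$

where $(U_1,\dots,U_M)\sim N(0,R)$ is independent of $Z$ and $R$ is a positive definite correlation matrix.

**Theorem 6.** *For each $M\ge2$ there is an integer $N(M)$ with the following property. Suppose that $\mathcal Z$ is not contained in a hyperplane. Suppose also that, for each pair $j\ne l$, some line contains at least $N(M)$ points of $\mathcal Z$ and has a direction $v$ with $(b_j^\top v,b_l^\top v)\neq(0,0)$. Then all parameters of (7) are identified.*

Thus a single covariate with $N(M)$ values suffices, provided that its coefficient is nonzero in all equations but at most one. The bound depends neither on the parameters nor on the spacing of the values. By Theorems 2 and 3, the least valid $N(2)$ is $3$.

The proof first shows that agreement at $N(M)$ points forces agreement on the whole line. It then recovers the correlations in pairs from limits, in the spirit of Freedman and Sekhon (2010) and arXiv:2612.27537. For an earlier use of o-minimality to obtain identification from finitely many design points, see Sontag (2002).

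## 5 Discussion

Viewing a non-excluded covariate as a QIV reduces identification of the recursive bivariate probit model to a question about the level sets of one function on the plane. The strict curvature of that function shows that Wilde's conclusion is correct for a relevant covariate with three values, and that it can fail for a covariate with two.

These results depend on joint normality. They do not contradict the evidence of Han and Lee (2019) that estimates are sensitive to the error distribution, and they do not cover other copulas or unknown margins. Our argument also gives no explicit value of $N(M)$ for $M\ge3$, and we do not know whether three values always suffice.

# Supplementary Materials

## S1 More Identification Results

In the probit model with sample selection (Van de Ven and Van Praag, 1981), $Y$ is recorded only when $A=1$.

**Theorem S1.** *Suppose that Assumption 1 holds, that $s$ and $t_1$ are affine, and that $\mathcal Z$ is not contained in a hyperplane. If $(s,t_1)$ is nonconstant on some three collinear points of $\mathcal Z$, then the law of $(Z,A,AY)$ identifies $(s,t_1,\rho)$.*

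*Proof.* The function $s$ is identified by (3). A competing model with correlation $r$ must have outcome index $T_r\{s(z),t_1(z)\}$ on $\mathcal Z$. If $r\ne\rho$, Theorem 1 shows that this expression is strictly concave or strictly convex along the given line. It cannot agree with an affine function at three points. So $r=\rho$, and $t_1$ is then determined. ∎

Applying this result to each treatment arm separately identifies the switching probit model, in which each arm has its own coefficients and its own correlation.

## S2 Technical Proofs

We use the inequalities $\lambda'<0$ and $\lambda''>0$ on $\mathbb R$ (Sampford, 1953). Primes on functions of $r$ denote derivatives in $r$.

### S2.1 Proof of Theorem 1

Fix a line $\tau\mapsto(\bar s+a\tau,\bar t+b\tau)$ with $(a,b)\ne(0,0)$. Evaluate $T_r$ along it, and put

$$
u=\partial_\tau T_r,\qquad q=\partial^2_\tau T_r,\qquad e=a-ru,\qquad \mu=r\lambda'(w)/\sigma_r^2 .
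$$

Then $\partial_\tau w=e/\sigma_r$ and $\partial_\tau^2w=-rq/\sigma_r$. Differentiating (4) once and twice in $\tau$ gives

$$
u'=-\frac{\lambda'(w)\,e}{\sigma_r^2},\qquad e'=-u+\mu e,\qquad q'=-\frac{\lambda''(w)\,e^2}{\sigma_r^3}+\mu q. \tag{S1}
$$

The initial values are $u(\rho)=b$ and $q(\rho)=0$. For fixed $\tau$, solving the linear equation for $q$ yields

$$
q(r)=-\int_\rho^r\exp\Big(\int_y^r\mu\Big)\,\frac{\lambda''\{w(y)\}\,e(y)^2}{\sigma_y^3}\,dy. \tag{S2}
$$

The function $e$ cannot vanish identically between $\rho$ and $r\neq\rho$. If it did, (S1) would give $u\equiv0$ there. Then $b=u(\rho)=0$ and $a=e(\rho)+\rho b=0$, a contradiction.

Hence $q(r)<0$ for $r>\rho$, and $q(r)>0$ for $r<\rho$. The line was arbitrary, so the claim about the Hessian follows.

By (5), $G_r$ is even and inherits this curvature. If $r>\rho$, it therefore has a unique maximum at $0$. So $G_r\le G_r(0)-\eta$ on the unit circle for some $\eta>0$. Concavity gives $G_r(x)\le G_r(0)-\eta\|x\|$ for $\|x\|\ge1$, and the level sets are compact. For $r<\rho$, apply the same argument to $-G_r$. ∎

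### S2.2 Proof of Theorem 2

Suppose that $r\in\mathcal R$ and $r\ne\rho$. Since $G_r$ is even, one of its level sets contains $\mathcal W\cup(-\mathcal W)$. That level set is bounded. By the strict form of Jensen's inequality, none of its points is a convex combination of others. This proves (a).

Under Assumptions 3 and 4, $\mathcal W$ contains three distinct collinear points. So $s$ and $m$ are identified on $\mathcal Z$, and they determine the coefficients because $\mathcal Z$ is not contained in a hyperplane. This proves (b) and the sufficiency in (c).

If $\alpha=\beta=0$, every $r$ is compatible with the data through constant indices, which proves necessity. ∎

### S2.3 Proof of Theorem 3

We first show that two solutions of (4) give the same value of $w$ at most once.

**Lemma S1.** *Let $(s,t)\neq(\tilde s,\tilde t)$, and put*

$$
h=s-\tilde s,\qquad \Delta(r)=T_r(s,t)-T_r(\tilde s,\tilde t),\qquad \delta(r)=h-r\Delta(r).
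$$

*Then $\delta$ has at most one zero in $(-1,1)$, and any zero is simple. If $h>0$, the limits $\delta(1-)$ and $\delta(-1+)$ exist and at least one is positive. If both are positive, $\delta$ has no zero.*

*Proof.* We may assume $h\ge0$. If $h=0$, then $\Delta$ never vanishes, so $\delta$ has just one zero, at $r=0$, and it is simple.

Let $h>0$. Note that $\delta=\sigma_r(w-\tilde w)$, where $w$ and $\tilde w$ are the functions in (4) for the two starting points. At a zero of $\delta$ we have $r\neq0$ and $w=\tilde w$. Then $\Delta'=0$ by (4), and so

$$
\delta'=-\Delta=-h/r.
$$

Zeros in $(0,1)$ are thus strict downcrossings, and zeros in $(-1,0)$ are strict upcrossings. Each interval contains at most one. A zero in $(0,1)$ forces $\delta(1-)\le0$, and a zero in $(-1,0)$ forces $\delta(-1+)\le0$. It remains to show that the limits exist and that one is positive.

Put $p_1=F(t,s;\rho)$ and $p_0=\Phi(s)-p_1$, and define $\tilde p_1,\tilde p_0$ similarly. As $r\to1$ and $r\to-1$, $F(t,s;r)$ converges to $\min\{\Phi(t),\Phi(s)\}$ and $\max\{\Phi(t)+\Phi(s)-1,0\}$, respectively. Hence $T_r(s,t)$ converges to $\Phi^{-1}(p_1)$ and $-\Phi^{-1}(p_0)$, and

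$$
\delta(1-)=h-\Phi^{-1}(p_1)+\Phi^{-1}(\tilde p_1),\qquad 
\delta(-1+)=h-\Phi^{-1}(p_0)+\Phi^{-1}(\tilde p_0). \tag{S3}
$$

Let $f(p)=\Phi\{\Phi^{-1}(p)+h\}$. Since $\lambda$ is strictly decreasing, so is $f(p)/p$, and therefore $f$ is strictly subadditive. If both limits were nonpositive, we would have

$$
\Phi(s)=p_1+p_0\ge f(\tilde p_1)+f(\tilde p_0)>f(\tilde p_1+\tilde p_0)=\Phi(\tilde s+h)=\Phi(s),
$$

a contradiction. ∎

*Part (a).* If $\mathcal W\subset\{P,-P\}$, then $\mathcal R=(-1,1)$ because $G_r$ is even.

Otherwise, let $P=(s,m)$ and $Q=(\tilde s,\tilde m)$ be points of $\mathcal W$ with $Q\neq\pm P$. Put $D(r)=G_r(P)-G_r(Q)$. Let $w_1,\dots,w_4$ be the functions in (4) for the starting points

$$
(s,\gamma/2+m),\quad(-s,\gamma/2-m),\quad(\tilde s,\gamma/2+\tilde m),\quad(-\tilde s,\gamma/2-\tilde m).
$$

With $\bar w=w_3+w_4-w_1$, we have

$$
\sigma_rD'=-\{\lambda(w_1)+\lambda(w_2)-\lambda(w_3)-\lambda(w_4)\},\qquad w_2-\bar w=-rD/\sigma_r .
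$$

The second identity shows that $\lambda(w_2)-\lambda(\bar w)$ is a continuous function of $r$ times $D$. Moreover,

$$
\lambda(w_1)+\lambda(\bar w)-\lambda(w_3)-\lambda(w_4)
=(w_1-w_3)(w_1-w_4)\int_0^1\!\!\int_0^1\lambda''\{w_1+\xi(w_3-w_1)+\zeta(w_4-w_1)\}\,d\xi\,d\zeta .
$$

Hence, for continuous functions $K>0$ and $L$,

$$
D'=-K\,(w_1-w_3)(w_1-w_4)+LD .
$$

The function $\tilde D=D\exp(-\int_\rho^rL)$ has the same sign as $D$, and

$$
\operatorname{sign}\tilde D'=-\operatorname{sign}\{(w_1-w_3)(w_1-w_4)\}. \tag{S4}
$$

Since $P\ne Q$ and $P\neq-Q$, Lemma S1 applies to both factors. So $\tilde D'$ has at most two zeros. By Rolle's theorem, $D$ has at most three, and $\mathcal R$ is contained in its zero set.

*Part (b).* For binary $Z$, $\mathcal R$ is exactly the zero set of $D$. We start from $\gamma=\rho=0$, where

$$
D(0)=0,\qquad D'(0)=-K(0)(s^2-\tilde s^2).
$$

We also use the following observation. If $\rho=0$, $t=\tilde t=0$ and $h>0$, the two limits in (S3) coincide, so both are positive. They remain positive under small changes of all parameters, and $\delta$ then has no zero.

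*One solution.* Take $P=(1,0)$ and $Q=(0,0)$. By the observation, neither factor in (S4) vanishes, here or at nearby parameter values. So $\mathcal R=\{\rho\}$ on an open set.

*Two solutions.* Take $P=(1,0)$ and $Q=(1,\eta)$ with $\eta>0$ small. By the observation, $w_1-w_4>0$, here and at nearby parameter values. So $D$ has at most two zeros throughout a neighborhood.

At the chosen point, $w_1-w_3$ has the sign of $r$, so $D(\pm1/2)<0$ by (S4). Perturb $\tilde s$ slightly, preserving these inequalities. Then $D'(0)\ne0$, so $D(r_0)>0$ for some $|r_0|<1/2$. The three strict inequalities persist on an open set, on which $D$ has exactly two zeros.

*Three solutions.* Take $P=(0,0)$ and $Q=(0,1)$. The factors $w_1-w_3$ and $w_1-w_4$ have the signs of $r$ and $-r$. So $D(-1/2)<0<D(1/2)$ by (S4).

Perturb $s$ slightly, preserving these inequalities. Then $D'(0)<0$, so $D(-r_0)>0>D(r_0)$ for some small $r_0>0$. These four alternating signs persist on an open set, on which $D$ has exactly three zeros.

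At the perturbed point just constructed, one zero is negative, one is $0$ and one is positive. The ATT is zero at $r=0$ and is strictly decreasing in $r$, which proves the last claim. ∎

### S2.4 Proof of Theorem 4

*Part (a).* If $\mathcal Z$ has two points, Theorem 3(b) gives an open set of unidentified values. If $k=1$ and $\mathcal Z$ has at least three points, apply Theorem 2(c).

If $k\geq2$, choose three affinely independent points of $\mathcal Z$. Their index pairs $(W_1,W_2,W_3)$ are a surjective linear function of the coefficients. Let $B$ be the set of $(\gamma,\rho,W_1,W_2,W_3)$ such that

$$
G_r(W_1)=G_r(W_2)=G_r(W_3)\quad\text{for some }r\ne\rho .
$$

It suffices to show that $B$ is null. It is measurable, being the projection of a $\sigma$-compact set.

Fix $(\gamma,\rho,W_1,W_2)$ with $W_2\ne\pm W_1$. Theorem 3(a) leaves at most two candidates $r\neq\rho$. For each of them, $W_3$ must lie in a fixed level set of $G_r$. That set meets every line in at most two points, so it is null. Fubini's theorem completes the argument.

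*Part (b), first row.* An active covariate with three values gives Assumption 4.

If three covariates are active, choose two values of each and fix the other covariates. Then $\mathcal W$ contains eight points of the form $x_0\pm g_1\pm g_2\pm g_3$, with nonzero $g_i\in\mathbb R^2$. The $g_i$ are linearly dependent. After changing their signs, we may assume $\sum\nu_ig_i=0$ with $\nu_i\ge0$ and $\sum\nu_i=1$. The point $x=x_0-g_1-g_2-g_3$ then satisfies $x=\sum\nu_i(x+2g_i)$, so Theorem 2(a) applies.

*Second row.* Here $\mathcal W=\{c\pm g_1\pm g_2\}$ with $g_1,g_2\ne0$. We use the following fact: if $G$ is strictly concave on $\mathbb R^2$ and $g\neq0$, then at most two points $x$ satisfy $G(x)=G(x+g)=\ell$.

To prove it, note that a line meets a level set in at most two points. Distinct solutions therefore lie on distinct lines parallel to $g$. Suppose that there are three, with the line of $x_2$ between those of $x_1$ and $x_3$. The middle line meets the segment $[x_1,x_3]$ at an interior point $y$, and both $G(y)$ and $G(y+g)$ exceed $\ell$. On that line, however, $G>\ell$ only on the open segment from $x_2$ to $x_2+g$. This segment cannot contain both $y$ and $y+g$, which proves the fact.

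Now let $r\in\mathcal R$ with $r\neq\rho$. Apply the fact to $G_r$ or $-G_r$, with $g=2g_2$. By evenness, all four points $\pm c\pm g_1-g_2$ are solutions. Hence $\{c+g_1,c-g_1\}=\{-c+g_1,-c-g_1\}$, and so $c=0$.

If $c=0$, then $\mathcal W=\{\pm P,\pm Q\}$ with $P=g_1+g_2$ and $Q=g_1-g_2$. Since $Q\neq\pm P$, Theorem 3(a) gives at most three values.

*Last two rows.* Any function of a single binary covariate is affine in it. The compatible set therefore equals $\mathcal R$, and Theorem 3(a) applies. ∎

### S2.5 Proof of Theorem 5

Let $d(\theta,\tilde\theta)$ be the largest absolute difference between corresponding probabilities $P(A=a,Y=y\mid z)$ under $\theta$ and $\tilde\theta$. The positive constants $c$ and $C$ depend only on $\Theta$ and the design, and may change from line to line.

*Part (a).* Let $\theta,\tilde\theta\in\Theta$. Write $h=|\tilde\rho-\rho|$, $d=d(\theta,\tilde\theta)$ and $\kappa=\kappa(\theta)$. The inverse of (3) is smooth in the table and the correlation, so it is Lipschitz on compact convex sets. Therefore

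$$
\|\tilde\theta-\theta\|\le C(d+h),\qquad \max_{z\in\mathcal Z}\big|\tilde t_1(z)-T_{\tilde\rho}\{s(z),t_1(z)\}\big|\le Cd. \tag{S5}
$$

The first bound also uses the fact that $\mathcal Z$ is not contained in a hyperplane.

Apply Section S2.1 along the line in Assumption 4, with $(a,b)=(\alpha^\top v,\beta^\top v)$. The second divided difference of $\tilde t_1$ at the three points is zero. That of $T_{\tilde\rho}\{s(z),t_1(z)\}$ equals $q(\tilde\rho)/2$ at some intermediate $\tau$. By (S2), (S5) and compactness, at this $\tau$ we have

$$
\Big|\int_\rho^{\tilde\rho}e(r)^2\,dr\Big|\le Cd. \tag{S6}
$$

Now $|e(\rho)|=\kappa$, and $e'(\rho)=-b+\mu e(\rho)$. Since $(a,b)$ is bounded away from zero, $|e(\rho)|+|e'(\rho)|\ge c$. Also $e''$ is uniformly bounded. Taylor's theorem and the equivalence of norms on linear polynomials give

$$
\Big|\int_\rho^{\tilde\rho}e^2\Big|^{1/2}\ge c\,h^{1/2}\{|e(\rho)|+h|e'(\rho)|\}-Ch^{5/2}\ge c\,h^{1/2}(\kappa+h),
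$$

provided that $h\le h_0$, for a small constant $h_0$. For $h>h_0$, restrict the integral to the subinterval of length $h_0$ adjacent to $\rho$. Since $h$ and $\kappa$ are bounded, the final bound still holds with a smaller $c$.

Combining this with (S6) gives $h(\kappa+h)^2\le Cd$. By (S5),

$$
\|\tilde\theta-\theta\|\le C\min\{d^{1/3},\,d/\kappa^2\}. \tag{S7}
$$

At an interior point with $\kappa>0$, (S7) shows that the Jacobian of the cell probabilities is injective. The Fisher information is then nonsingular.

Let $\hat P$ be the empirical law of $O$. Let $\hat P_\theta$ combine the empirical law of $Z$ with the conditional law given by $\theta$. Then

$$
\mathrm{KL}(\hat P\|\hat P_{\hat\theta})\le\mathrm{KL}(\hat P\|\hat P_{\theta})\le\chi^2(\hat P\|\hat P_\theta),
$$

and the last term has expectation at most $3|\mathcal Z|/n$. Each point of $\mathcal Z$ has a fixed positive probability. Pinsker's inequality therefore gives $d(\hat\theta,\theta)=O_P(n^{-1/2})$ uniformly in $\theta$, and (S7) proves (a).

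*Part (b).* Work at $\theta^\circ$, and take $(s(z),t_1(z))$ as the starting point in (4). Since $\alpha=\rho\beta$, the value of $w$ at $r=\rho$ does not depend on $z$. The same is then true of $\partial_rT_r$. Also,

$$
\partial_rw=-\frac{T_r+r\,\partial_rT_r}{\sigma_r}+\frac{rw}{\sigma_r^2},
$$

so at $r=\rho$ the derivative $\partial_r^2T_r$ is an affine function of $\beta^\top z$. For small $h$ of either sign, it follows that

$$
T_{\rho+h}\{s(z),t_1(z)\}=t_1(z)-c_1h+(d_1+e_1\beta^\top z)h^2+O(|h|^3),
$$

with constants $c_1>0$, $d_1$ and $e_1$. Since $\partial_tT_{\rho+h}=1+O(|h|)$, we obtain

$$
T_{\rho+h}(s,\ t_1-e_1h^2\beta^\top z)=t_1-c_1h+d_1h^2+O(|h|^3).
$$

By the definition of $T_r$, this gives

$$
F(t_1-c_1h+d_1h^2,\ s;\ \rho+h)=F(t_1-e_1h^2\beta^\top z,\ s;\ \rho)+O(|h|^3). \tag{S8}
$$

The same argument applies to the starting point $(-s,-t_0)$, with constants $c_0>0$, $d_0$ and $e_0$.

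Define $\theta_h$ by leaving $s$ unchanged, setting the correlation to $\rho+h$, and using the outcome indices

$$
t_1-c_1h+d_1h^2\qquad\text{and}\qquad t_0+c_0h-d_0h^2 .
$$

Only intercepts have changed, so $\theta_h$ belongs to model (1). The leading term on the right of (S8) is even in $h$, and likewise for the untreated arm. By (3),

$$
d(\theta_h,\theta_{-h})=O(|h|^3).
$$

On the other hand, the values of $\rho$ and $\gamma$ at $\theta_h$ and $\theta_{-h}$ differ by at least $c|h|$. By (2), so do the values of the ATT.

The cell probabilities are bounded away from zero. The Kullback–Leibler divergence between the two $n$-sample laws is therefore $O(nh^6)$. Take $h=\eta n^{-1/6}$, with $\eta$ small enough that their total variation distance is at most $1/2$. Le Cam's two-point inequality gives (b). ∎

### S2.6 Proof of Theorem 6

We use two published results.

1. There is an o-minimal expansion of the real field with the following property (Speissegger, 1999). If a $C^1$ function $f$ on a connected open definable set satisfies $\partial_if(x)=g_i\{x,f(x)\}$ for all $i$, with each $g_i$ definable and $C^1$, then $f$ is definable. In particular, $\exp$ is definable.
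2. In an o-minimal structure, each definable subset of $\mathbb R$ is a finite union of points and intervals. Moreover, the finite members of a definable family have bounded cardinality (van den Dries, 1998, Chapter 3).

*Step 1: from finitely many points to a line.* Let $\Phi_J(x;R)$ be the $J$-variate normal distribution function, with $\Phi_0=1$. Regard it as a function on the product of $\mathbb R^J$ and the convex open set of positive definite correlation matrices.

Its derivative in $x_i$ is $\phi(x_i)$ times $\Phi_{J-1}$. Its derivative in $R_{il}$ is a bivariate normal density times $\Phi_{J-2}$ (Plackett, 1954). In both cases the arguments are conditional thresholds and correlations, which are smooth semialgebraic functions of $(x,R)$. By induction and the first result, each $\Phi_J$ is definable. It is also real analytic in $x$, being a Gaussian convolution of a bounded function.

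Along a line $z_0+\tau v$, each cell probability of (7) has the form $\Phi_M(x+\tau b;R)$, after sign changes. Differences of two such functions form a definable family of analytic functions of $\tau$, and this family depends only on $M$. Each zero set is either finite or all of $\mathbb R$. By the second result, there is $N(M)$ such that any member with at least $N(M)$ zeros vanishes identically.

Consequently, two observationally equivalent parameter values give the same cell probabilities along the whole of each line in the hypothesis.

*Step 2: slopes.* Fix $j\ne l$ and the corresponding line. Put $b=(b_j^\top v,b_l^\top v)\neq0$, and write its components as $b_{(1)},b_{(2)}$. Whatever the earlier outcomes, the thresholds in equations $j$ and $l$ differ from $b_{(1)}\tau$ and $b_{(2)}\tau$ by at most a constant.

As $\tau\to\infty$, normal tail bounds give

$$
-2\tau^{-2}\log P(Y_j=0\mid z_0+\tau v)\to\max(b_{(1)},0)^2 .
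$$

The limit for $Y_j=1$ is $\min(b_{(1)},0)^2$, and the same holds for equation $l$. So the two parameter values have the same $b$.

*Step 3: correlations.* Let $r=R_{jl}$, and let $\Sigma_r$ be the $2\times2$ correlation matrix with off-diagonal entry $r$. For $\epsilon\in\{\pm1\}^2$, put

$$
C_\epsilon=\{x\in\mathbb R^2:\epsilon_i(b_{(i)}-x_i)\ge0,\ i=1,2\}.
$$

The event $(2Y_j-1,2Y_l-1)=\epsilon$ lies between the events that $(U_j,U_l)$ belongs to two translates of $\tau C_\epsilon$ by fixed vectors. The standard Gaussian large deviation estimate gives

$$
-2\tau^{-2}\log P\{(2Y_j-1,2Y_l-1)=\epsilon\mid z_0+\tau v\}\to I_\epsilon(r):=\min_{x\in C_\epsilon}x^\top\Sigma_r^{-1}x .
$$

Each $I_\epsilon$ is monotone in $r$, because quadrant probabilities are monotone in $r$ by Plackett's identity.

Since $b\in C_\epsilon$, we have $I_\epsilon(r)\le b^\top\Sigma_r^{-1}b$. Equality holds if $\epsilon_i(\Sigma_r^{-1}b)_i\le0$ for both $i$, because then $(x-b)^\top\Sigma_r^{-1}b\ge0$ on $C_\epsilon$. Thus

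$$
\max_\epsilon I_\epsilon(r)=\frac{b_{(1)}^2-2rb_{(1)}b_{(2)}+b_{(2)}^2}{1-r^2}.
$$

If two distinct correlations gave the same four limits, each $I_\epsilon$ would be constant between them, and so would this maximum. That is impossible for $b\ne0$. Hence $R$ is identified.

*Step 4: coefficients.* Proceed by induction on $j$. Given $R$ and the earlier equations, the probability

$$
P(Y_1=y_1,\dots,Y_{j-1}=y_{j-1},Y_j=1\mid z)
$$

is a known, strictly increasing function of $a_j+b_j^\top z+\sum_{i<j}\gamma_{ji}y_i$. This threshold is therefore identified for every $z\in\mathcal Z$ and every $(y_1,\dots,y_{j-1})$. Since $\mathcal Z$ is not contained in a hyperplane, all coefficients are identified. ∎
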